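\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{\mathbf{E}}

\begin{document}

\title[Dense vertex-transitive graphs]{The chromatic threshold of cliques in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C15, 05C25, 05C35}
\keywords{chromatic threshold, Cayley graphs, regularity}

\begin{abstract}
We determine the density above which $K_t$-free vertex-transitive graphs have bounded chromatic number, for every $t\ge 3$ other than $6$, $8$ and $10$. This threshold is $\tfrac38$ when $t=4$, and is $1-\tfrac{3}{4k}$, where $k=\lfloor (t-1)/2\rfloor$, otherwise. The matching constructions are Cayley graphs. In particular, for even $t\ge 12$, the cliques $K_t$ and $K_{t-1}$ have the same threshold. We conjecture that the formula also holds for the three remaining values of $t$, and prove that it is a lower bound that is correct to within $0.03$.
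\end{abstract}

\maketitle

\section{Introduction}

The \emph{density} of a finite regular graph is its degree divided by its number of vertices. Let $d_4=\tfrac38$, and for every other integer $t\ge 3$ let
\[ d_t=1-\frac{3}{4\lfloor (t-1)/2\rfloor}. \]
We prove the following two theorems.

\begin{theorem}\label{upper}
Let $t\ge 3$ with $t\notin\{6,8,10\}$, and let $\eps>0$. There is an integer $c$ such that $\chi(G)\le c$ for all $K_t$-free vertex-transitive graphs $G$ of density at least $d_t+\eps$.
\end{theorem}

\begin{theorem}\label{lower}
For all integers $t\ge 3$ and $c\ge 1$ and all $\eps>0$, some $K_t$-free Cayley graph of density at least $d_t-\eps$ has chromatic number greater than $c$.
\end{theorem}

So, with three possible exceptions, $d_t$ is the exact point at which density begins to control the chromatic number, both for vertex-transitive graphs and for Cayley graphs. The answer depends on parity: if $t\ge 12$ is even, then the density needed to force a $K_{t-1}$ in a vertex-transitive graph of large chromatic number already forces a $K_t$.

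\subsection*{Chromatic threshold}
Erd\H os and Simonovits~\cite{es} asked how large the minimum degree of a graph with a forbidden subgraph must be in order to bound its chromatic number. Following \L uczak and Thomass\'e~\cite{lt}, the \emph{chromatic threshold} of a class of graphs is the infimum of the numbers $\alpha>0$ for which the members $G$ of the class with minimum degree at least $\alpha|V(G)|$ have bounded chromatic number. For triangle-free graphs it is $\tfrac13$, by a construction of Hajnal (see~\cite{es}) and a theorem of Thomassen~\cite{thomassen}. For $K_t$-free graphs it is $\frac{2t-5}{2t-3}$, by Goddard and Lyle~\cite{gl} and Nikiforov~\cite{nikiforov}. Allen et al.~\cite{abgkm} found the threshold for every forbidden subgraph; see~\cite{hl} for a survey of later work.

The extremal graphs in these results keep their large chromatic number in a tiny set of exceptional vertices, and the threshold falls when the graph is required to be more homogeneous. O'Rourke~\cite{orourke} showed that regular triangle-free graphs have threshold at most $\tfrac14$, and Bourneuf, Charbit and Thomass\'e~\cite{bct} solved the regular problem for all cliques.

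\begin{theorem}[\cite{bct}]\label{regular}
For $t\ge 3$, the class of regular $K_t$-free graphs has chromatic threshold $\frac{3t-8}{3t-5}$.
\end{theorem}

There are also results for particular groups. Geelen and Nelson~\cite{gn} found the threshold $\tfrac14$ for the critical number of triangle-free binary matroids, which correspond to triangle-free Cayley graphs of $\GF(2)^n$. Liu, Wu, Yang and Zhang~\cite{lwyz} characterised the homogeneous linear equations whose solution-free sets give Cayley graphs of prime order with threshold zero.

\subsection*{Vertex-transitive threshold}
Write $\theta_t$ for the chromatic threshold of the class of $K_t$-free vertex-transitive graphs. That $\theta_3=\tfrac14$ can be read off from O'Rourke's theorem and the construction in~\cite{gn}. For $t\ge 4$, as far as we are aware, no value of $\theta_t$ was known and the best upper bound came from Theorem~\ref{regular}. Our results improve that bound for every $t\ge4$. For instance, the thresholds for arbitrary, regular and vertex-transitive $K_4$-free graphs are $\tfrac35$, $\tfrac47$ and $\tfrac38$ respectively. In fact $\theta_t$ lies below $\frac{t-3}{t-2}$, the Tur\'an density of $K_{t-1}$, whenever $t\ge4$.

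We have not been able to determine $\theta_6$, $\theta_8$ or $\theta_{10}$, but we confine them to short intervals.

\begin{theorem}\label{remaining}
We have $\tfrac58\le\theta_6\le\tfrac{131}{200}$, $\tfrac34\le\theta_8\le\tfrac{319}{420}$ and $\tfrac{13}{16}\le\theta_{10}\le\tfrac{587}{720}$.
\end{theorem}

\begin{conjecture}
If $t\in\{6,8,10\}$, then $\theta_t=d_t$.
\end{conjecture}

The upper bounds start from an edge whose ends have statistically indistinguishable neighbourhoods. The translates of this edge pair up the vertices of a blow-up of the graph, and a set containing no pair has at most half of the vertices in its range. Such a halving argument is used for $\GF(2)^n$ in~\cite{gn}, with Green's regularity lemma. In Section~\ref{regsection} we use a spectral form of regularity, which applies to any automorphism group, to reduce Theorem~\ref{upper} to an exact extremal problem. The remaining sections treat that problem for odd $t$, for $t=4$, and for larger even $t$.

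\section{Regularity}\label{regsection}

All expectations are with respect to uniform distributions. Let $G$ be a vertex-transitive graph with adjacency matrix $A$, let $\Omega=\Aut(G)$, and let $v_0v_1$ be an edge. For $a,b\in\{0,1\}$ and $g,h\in\Omega$, write $A_{ab}(g,h)=A(gv_a,hv_b)$. We call the edge $v_0v_1$ \emph{$\delta$-balanced} if
\[ \big|\ev_{g,h}\,\varphi(g)\psi(h)\big(A_{ab}(g,h)-A_{a'b'}(g,h)\big)\big|\le\delta \]
for all $a,b,a',b'\in\{0,1\}$ and all functions $\varphi,\psi\colon\Omega\to[0,1]$.

The next proof uses the standard spectral approach to weak regularity. Its compatibility with automorphisms was emphasised by Szegedy~\cite{szegedy11}.

\begin{lemma}\label{balanced}
For each $\delta>0$ there is an integer $c$ such that every vertex-transitive graph $G$ with $\chi(G)>c$ has a $\delta$-balanced edge.
\end{lemma}
\begin{proof}
Let $\tau=\delta/6$. Give the real functions on $V(G)$ the inner product $\langle f,f'\rangle=\ev_x f(x)f'(x)$, and let $A$ act by $(Af)(x)=\ev_yA(x,y)f(y)$. The squares of the eigenvalues of this operator sum to at most $1$. So the eigenvectors whose eigenvalues exceed $\tau$ in absolute value span a space $L$ of dimension at most $\tau^{-2}$. Let $\Pi$ be the orthogonal projection onto $L$, and let $r_x=\Pi A(x,\cdot)$ for $x\in V(G)$. Each $r_x$ lies in the unit ball of $L$, which can be covered by $c=c(\delta)$ sets of diameter at most $\tau$. If $\chi(G)>c$, there is therefore an edge $v_0v_1$ with $\|r_{v_0}-r_{v_1}\|\le\tau$. Automorphisms act as isometries commuting with $\Pi$, so $\|r_{gv_0}-r_{gv_1}\|\le\tau$ for all $g\in\Omega$.

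Let $\|f\|\le1$. We have $(Af)(x)=\langle r_x,f\rangle+f'(x)$, where $f'=A(f-\Pi f)$ has norm at most $\tau$. Since each of $gv_0$ and $gv_1$ is a uniformly random vertex,
\[ \ev_g\big|(Af)(gv_0)-(Af)(gv_1)\big|\le3\tau. \]
Given $\psi$ and $b$, let $f(y)$ be the mean of $\psi(h)$ over all $h$ with $hv_b=y$. Then $\ev_h\psi(h)A_{ab}(g,h)=(Af)(gv_a)$, so changing $a$ alters $\ev_{g,h}\varphi(g)\psi(h)A_{ab}(g,h)$ by at most $3\tau$. By symmetry the same is true of changing $b$, and the lemma follows.
\end{proof}

A \emph{paired graph} over a finite group $\Omega$ is a graph $J$ on $\Omega\times\{0,1\}$ that is invariant under left multiplication in the first coordinate, and in which each \emph{pair} $[g]=\{(g,0),(g,1)\}$ is independent. Let $e(g,h)\in\{0,\dotsc,4\}$ be the number of edges between $[g]$ and $[h]$; note that $e(g,g)=0$. The \emph{density} of $J$ is $\tfrac14\ev_he(g,h)$, which does not depend on $g$. The \emph{shadow} of $J$ is the Cayley graph on $\Omega$ in which $g$ and $h$ are adjacent when $e(g,h)>0$.

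A \emph{frame} of $J$ is a clique $(g_1,\dotsc,g_p;h_1,\dotsc,h_s)$ of the shadow, where $p,s\ge0$, such that
\begin{itemize}
\item $e(g_i,g_j)=4$ for all $i\ne j$, and
\item each pair $[h_l]$ has a vertex that is adjacent to all $2p$ vertices of $[g_1]\cup\dotsb\cup[g_p]$.
\end{itemize}
Its \emph{order} is $2p+s$. Frames play the part of the weighted cliques of Ramsey--Tur\'an theory~\cite{ehss}. We can lower the order of a nonempty frame by one, either by deleting some $h_l$ or by moving some $g_i$ to the second list. So a paired graph with no frame of order $t$ has none of larger order.

We also need the graph removal lemma~\cite{efr}.

\begin{lemma}[Removal lemma]\label{removal}
For all $q\ge2$ and $\eta>0$ there exists $\gamma>0$ such that every $N$-vertex graph with at most $\gamma N^q$ copies of $K_q$ can be made $K_q$-free by deleting at most $\eta N^2$ edges.
\end{lemma}

In the following reduction, the deleted edges are made invariant by the method of Kr\'al', Serra and Vena~\cite{ksv} and Szegedy~\cite{szegedy10}.

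\begin{lemma}\label{reduction}
For all $t\ge3$ and $\eps>0$ there is an integer $c$ with the following property. If some $K_t$-free vertex-transitive graph $G$ has density $d$ and $\chi(G)>c$, then some paired graph of density at least $d-\eps$ has no frame of order $t$.
\end{lemma}
\begin{proof}
Let $\eta=2^{-t-3}t^{-4}\eps$. Choose $\delta>0$ so that $\gamma=4^{t^2}t^2\delta$ satisfies Lemma~\ref{removal} for $\eta$ and all $q$ with $2\le q\le t$. Let $c\ge2/\eps$ satisfy Lemma~\ref{balanced} for $\delta$.

Let $v_0v_1$ be a $\delta$-balanced edge of $G$, and let $\Omega=\Aut(G)$. Form a paired graph $J_0$ over $\Omega$ by joining $(g,a)$ to $(h,b)$ when $g\ne h$ and $A_{ab}(g,h)=1$. Since $|\Omega|\ge|V(G)|>c$, its density is at least $d-\eps/2$.

A \emph{type} is a tuple $\sigma=(p;b_1,\dotsc,b_s)$ with $2p+s=t$ and $b_l\in\{0,1\}$. There are fewer than $2^{t+1}$ types. A frame of order $t$ \emph{has type} $\sigma$ if it has parameters $p$ and $s$ and, for each $l$, the vertex $(h_l,b_l)$ is adjacent to all of $[g_1]\cup\dotsb\cup[g_p]$. Every frame of order $t$ has at least one type. Fix a type $\sigma$ and let $q=p+s$.

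\begin{claim}
$J_0$ has at most $\gamma|\Omega|^q$ frames of type $\sigma$.
\end{claim}
\begin{proof}[Proof of claim]
Fix $g_1,\dotsc,g_p$ with $e(g_i,g_j)=4$ for all $i\ne j$. The $2p$ vertices $g_iv_a$ form a clique of $G$. Let $f_l(h)=1$ if $hv_{b_l}$ is adjacent in $G$ to all of these vertices, and let $f_l(h)=0$ otherwise. As $G$ is $K_t$-free,
\[ \ev_{h_1,\dotsc,h_s}\prod_lf_l(h_l)\prod_{l<l'}A_{b_lb_{l'}}(h_l,h_{l'})=0. \]
Let $B=\tfrac14\sum_{a,b}A_{ab}$, and replace the factors $A_{b_lb_{l'}}(h_l,h_{l'})$ by $B(h_l,h_{l'})$ one at a time. When all variables but $h_l$ and $h_{l'}$ are fixed, the other factors have product $\varphi(h_l)\psi(h_{l'})$ for some $\varphi,\psi\colon\Omega\to[0,1]$. So each replacement changes the expectation by at most $\delta$, and the final expectation is at most $t^2\delta$. Since $B\ge\tfrac14$ on the edges of the shadow, the proportion of tuples $(h_1,\dotsc,h_s)$ that complete a frame of type $\sigma$ is at most $4^{t^2}t^2\delta=\gamma$.
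\end{proof}

Being a frame of type $\sigma$ is a conjunction of conditions on two entries at a time. Let $F$ be the $q$-partite graph whose parts are copies of $\Omega$, in which $g$ in part $i$ is joined to $h$ in part $j$, for $i<j$, when $(g,h)$ satisfies in $J_0$ the condition for entries $i$ and $j$. Give this edge the label $g^{-1}h$. The copies of $K_q$ in $F$ are the frames of type $\sigma$, so some set $Y$ of at most $\eta t^2|\Omega|^2$ edges meets them all. Let $D_\sigma$ be the set of labels that appear on at least $|\Omega|/t^2$ edges of $Y$; thus $|D_\sigma|\le\eta t^4|\Omega|$.

Each $K_q$ in $F$ has $|\Omega|$ disjoint left translates, and each of these contains an edge of $Y$. At least $|\Omega|/t^2$ of those edges join the same two parts, and so have the same label. Hence each $K_q$ in $F$ has an edge with a label in $D_\sigma$.

Obtain $J$ from $J_0$ by deleting all edges between $[g]$ and $[h]$ whenever $g^{-1}h$ or $h^{-1}g$ lies in some $D_\sigma$. Then $J$ is a paired graph with no frame of order $t$, and the density has dropped by at most $2^{t+2}t^4\eta=\eps/2$.
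\end{proof}

\section{Odd cliques}

The following notation will be used for the rest of the paper. Given a paired graph $J$ over $\Omega$, we write $\Gamma$ for its shadow, $m$ for the clique number of $\Gamma$, and $1-\nu$ for the density of $J$. The uniform probability measures on $\Omega$ and on $\Omega\times\{0,1\}$ are both denoted by $\mu$. Let
\[ z=\mu(\{h\in\Omega: e(g,h)=0\}), \]
which does not depend on $g$. Clearly $\nu\ge z$. Each element of $\Omega$ is non-adjacent in $\Gamma$ to some member of a given maximum clique (possibly itself), so $z\ge1/m$.

Let $R(g)$ be the set of vertices of $J$ that fail to be adjacent to at least one vertex of $[g]$. This set contains two vertices of $[h]$ if $e(g,h)=0$, and at most $4-e(g,h)$ vertices of $[h]$ in general. Therefore
\begin{equation}\label{removed}
\mu(R(g))\le z+\tfrac12(4\nu-4z)=2\nu-z.
\end{equation}

Our basic estimate comes from building a frame greedily.

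\begin{lemma}\label{greedy}
Let $w\ge2$ and $k=\lfloor w/2\rfloor$, and let $J$ be a paired graph with no frame of order $w+1$. Then $m\le w$, and either $\nu\ge1/k$ or
\[ \nu\ge\frac z2+\frac1{2k}-\frac{w-2k}{4km}. \]
\end{lemma}
\begin{proof}
Cliques of $\Gamma$ are frames with $p=0$, so $m\le w$. If $m\le k$ then $\nu\ge z\ge1/k$, so we may assume that $m>w/2$.

Let $\{g_1,\dotsc,g_p\}$ be a maximal set with $e(g_i,g_j)=4$ for all $i\ne j$. Then $1\le p\le k$. Let $U$ be the complement of $R(g_1)\cup\dotsb\cup R(g_p)$, and let $S$ be the set of all $h$ for which $[h]$ meets $U$. By maximality $U$ contains no pair, so $\mu(S)=2\mu(U)$.

Any clique of $\Gamma$ inside $S$ forms a frame together with $g_1,\dotsc,g_p$, and so has at most $w-2p$ elements. A random translate of a maximum clique of $\Gamma$ has on average $m\mu(S)$ elements in $S$, so $m\mu(S)\le w-2p$. With (\ref{removed}), this gives
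\[ 1-p(2\nu-z)\le\mu(U)\le\frac{w-2p}{2m}. \]
Rearranging, we have
\[ \nu\ge\frac z2+\frac1{2m}+\frac1{2p}\Big(1-\frac w{2m}\Big). \]
The last term is positive, so we may replace $p$ by $k$, which gives the stated bound.
\end{proof}

By Lemma~\ref{reduction}, the next result implies Theorem~\ref{upper} for odd $t$.

\begin{theorem}\label{oddcase}
For $k\ge1$, a paired graph with no frame of order $2k+1$ has density at most $1-\tfrac3{4k}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{greedy} with $w=2k$. Since $z\ge\tfrac1m\ge\tfrac1{2k}$, both outcomes give $\nu\ge\tfrac3{4k}$.
\end{proof}

\subsection*{The lower bound}
Fix $c\ge1$, let $n>3c$, and let $Q=\GF(2)^n$. Call a vector in $Q$ \emph{long} if its Hamming weight is at least $n-c$, and \emph{short} if its Hamming weight is less than $\tfrac12(n-c)$. The short vectors form one of Ruzsa's niveau sets~\cite{ruzsa}, and their proportion tends to $\tfrac12$ as $n\to\infty$. Neither a sum of two short vectors nor a sum of two long vectors is long.

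Let $B_n$ be the graph on $Q$ in which $x$ and $y$ are adjacent when $x+y$ is long. This graph is triangle-free. If $\ell=\lceil(n-c)/2\rceil$, then two vectors of weight $\ell$ with disjoint supports are adjacent. So $B_n$ contains the Kneser graph of $\ell$-subsets of an $n$-set, which has chromatic number $n-2\ell+2$ by a theorem of Lov\'asz~\cite{lovasz}. Hence $\chi(B_n)>c$.

The following lemma gives Theorem~\ref{lower} for all $t\ne4$, on taking $k=\lfloor(t-1)/2\rfloor$. For $k=1$ the construction is, up to a small change in the weight conditions, that of Geelen and Nelson~\cite{gn}.

\begin{lemma}
For all $k,c\ge1$ and $\eps>0$, there is a $K_{2k+1}$-free Cayley graph with density at least $1-\tfrac3{4k}-\eps$ and chromatic number greater than $c$.
\end{lemma}
\begin{proof}
Take two copies of $B_n$, and join $x$ in the first to $y$ in the second when $x+y$ is short. The result is a Cayley graph $G$ of $Q\times\GF(2)$ with density at least $\tfrac14-o(1)$. A triangle of $G$ would have exactly two vertices in one of the copies, and would express a long vector as a sum of two short ones. So $G$ is triangle-free.

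Now take $k$ disjoint copies of $G$ and add all edges between different copies. This is a Cayley graph of $Q\times\GF(2)\times\bZ_k$. It has clique number at most $2k$ and density at least $1-\tfrac3{4k}-o(1)$, and it contains $B_n$.
\end{proof}

\section{$K_4$-free graphs}

Call an edge $gh$ of $\Gamma$ \emph{heavy} if $e(g,h)\ge3$, and let $H(g)$ be the set of heavy neighbours of $g$. If $h\in H(g)$, then some vertex of $[h]$ is adjacent to both vertices of $[g]$. So $g$ and any clique of $\Gamma$ inside $H(g)$ together form a frame with $p=1$.

We now prove Theorem~\ref{upper} for $t=4$, again by way of Lemma~\ref{reduction}.

\begin{theorem}\label{fourcase}
A paired graph with no frame of order $4$ has density at most $\tfrac38$.
\end{theorem}
\begin{proof}
The hypothesis implies that $\Gamma$ is $K_4$-free, that each $H(g)$ is independent in $\Gamma$, and that $e(g,h)\le3$ for all $g,h$. Let $\lambda=\mu(H(g))$. The density is at most $\tfrac12(1-z)+\tfrac14\lambda$, so it is enough to show that
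\[ \lambda\le2z-\tfrac12. \]
Since $z\ge\tfrac13$, we may assume that $\lambda>0$. Independent sets of $\Gamma$ have measure at most $z$, so $\lambda\le z$, and we may also assume that $z<\tfrac12$.

Let $xy$ be a heavy edge. Any two vertices of $\Gamma$ have a set of common neighbours of measure at least $1-2z>0$, so there is a triangle $xyu$. Every vertex is non-adjacent to at least one of $x,y,u$. If every vertex of $H(u)$ is non-adjacent to both $x$ and $y$, then $1+\lambda\le3z$, and so $\lambda\le3z-1<2z-\tfrac12$. By symmetry we may therefore assume that $H(u)$ contains a neighbour of $y$.

Let $P$ be the set of common neighbours of $y$ and $u$. This set is independent. It meets $H(u)$, and it meets $H(y)$ in $x$. For $v\in\{y,u\}$, a vertex of $H(v)\cap P$ has no neighbour in $H(v)\cup P$, so $\mu(H(v)\setminus P)\le z-\mu(P)$. Moreover $H(y)$ and $H(u)$ are disjoint, since a vertex $v$ in both would have the edge $yu$ inside $H(v)$. Hence
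\[ 2\lambda\le\mu(P)+2(z-\mu(P))=2z-\mu(P)\le4z-1. \qedhere \]
\end{proof}

\subsection*{The lower bound}
The construction for $K_4$ uses two niveau sets in independent coordinates. Each of them selects one end of an edge, and between them they remove just one of the four edges joining two given edges. This completes the proof of Theorem~\ref{lower}.

\begin{lemma}
For all $c\ge1$ and $\eps>0$, there is a $K_4$-free Cayley graph with density at least $\tfrac38-\eps$ and chromatic number greater than $c$.
\end{lemma}
\begin{proof}
Let $V_1$ and $V_2$ be disjoint copies of $Q\times Q$. Define a graph $G$ on $V_1\cup V_2$ as follows:
\begin{itemize}
\item $x,x'\in V_1$ are adjacent if $x_1+x_1'$ is long and $x_2=x_2'$;
\item $y,y'\in V_2$ are adjacent if $y_2+y_2'$ is long and $y_1=y_1'$;
\item $x\in V_1$ and $y\in V_2$ are adjacent if at least one of $x_1+y_1$ and $x_2+y_2$ is short.
\end{itemize}
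Translating both sides by the same element of $Q\times Q$ is an automorphism, as is exchanging the two sides while exchanging the two coordinates. These maps generate a group that acts regularly on the vertices, so $G$ is a Cayley graph. Its density is at least $\tfrac12\cdot\tfrac34-o(1)$. Each side induces a disjoint union of copies of $B_n$, so $\chi(G)>c$ and each side is triangle-free.

A $K_4$ in $G$ would thus consist of vertices $x,x'\in V_1$ and $y,y'\in V_2$, with $x_2=x_2'$ and $y_1=y_1'$. Since $x_1+x_1'$ is long, we may exchange $x$ and $x'$ if necessary so that $x_1+y_1$ is not short. Likewise we may exchange $y$ and $y'$ so that $x_2+y_2$ is not short, and this does not alter $y_1$. But then $x$ and $y$ are not adjacent.
\end{proof}

\section{Even cliques}

For even $t$, Lemma~\ref{greedy} is too weak only when $mz$ is close to $1$. In that case $\Gamma$ is nearly a complete multipartite graph, and we can exploit the action of $\Omega$ on its parts.

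We need two known results. The first is proved by Cranston and Rabern~\cite[Sections 2 and 3]{cr}, building on work of Hajnal and Kostochka. The second is due to Haxell~\cite{haxell}.

\begin{lemma}\label{crlemma}
If $D$ is a vertex-transitive graph with $\omega(D)>\tfrac23(\Delta(D)+1)$, then the maximum cliques of $D$ partition $V(D)$, and there are exactly $\alpha(D)$ of them.
\end{lemma}

\begin{lemma}\label{haxell}
If the vertex set of a graph $D$ is partitioned into nonempty sets of size at least $2\Delta(D)$, then some independent set of $D$ meets every one of these sets.
\end{lemma}

Call a paired graph \emph{tight} if $mz<\tfrac65$. Suppose that $J$ is tight, and let $D$ be the complement of $\Gamma$, so that $\alpha(D)=m$ and $\Delta(D)+1=z|\Omega|$. Fajtlowicz~\cite{fajtlowicz} showed that every graph $D$ satisfies $\alpha(D)\ge2|V(D)|/(\omega(D)+\Delta(D)+1)$. Hence $\omega(D)\ge(\tfrac2m-z)|\Omega|>\tfrac23z|\Omega|$, and Lemma~\ref{crlemma} applies. So $\Gamma$ has exactly $m$ maximum independent sets, and they partition $\Omega$. We call them the \emph{parts}; they are permuted transitively by $\Omega$.

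For a subset $S$ of $\Omega$ or of $\Omega\times\{0,1\}$, we call $\|S\|=m\mu(S)$ the \emph{mass} of $S$. Each part has mass $1$. The non-neighbours of a vertex of $\Gamma$ that lie outside its own part have mass $\zeta=mz-1<\tfrac15$.

\begin{lemma}\label{transversal}
Let $J$ be tight, and let $T_1,\dotsc,T_l$ be nonempty subsets of distinct parts with $\sum_i(1-\|T_i\|)<2-2\zeta$. Then some clique of $\Gamma$ meets every $T_i$.
\end{lemma}
\begin{proof}
We use induction on $l$, the case $l\le1$ being trivial. If every $T_i$ has mass at least $2\zeta$, apply Lemma~\ref{haxell} to the graph formed by the non-edges of $\Gamma$ between different sets $T_i$.

Otherwise, we may assume that $T_1$ is the smallest of the sets and that $\|T_1\|<2\zeta$. For $i\ge2$ the hypothesis gives $\|T_1\|+\|T_i\|>2\zeta$, so $\|T_i\|>\zeta$. Choose $x\in T_1$, discard $T_1$, and delete the non-neighbours of $x$ from the other sets. These sets remain nonempty, and the sum in the hypothesis changes by at most $\zeta-(1-2\zeta)<0$. By induction some clique meets them all, and we can add $x$ to it.
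\end{proof}

The next lemma is the source of the parity effect in Theorem~\ref{upper}.

\begin{lemma}\label{oddparts}
If $J$ is tight, $m\ge3$ is odd, and $J$ has no frame of order $m+1$, then $m\nu\ge\tfrac74$.
\end{lemma}
\begin{proof}
Let $X(g)$ be the set of all $h$ outside the part containing $g$ for which $e(g,h)\le2$, and let $\xi=\|X(g)\|$. Then $m\nu\ge1+\tfrac12\xi$, so suppose for a contradiction that $\xi<\tfrac32$.

\begin{claim}
Each set $X(g)$ contains exactly one part.
\end{claim}
\begin{proof}[Proof of claim]
It contains at most one, since $\xi<2$. If it contains none, then $H(g)$ meets all $m-1$ parts that do not contain $g$. Since $\xi<\tfrac32<2-2\zeta$, Lemma~\ref{transversal} gives a clique of $m-1$ vertices in $H(g)$. Together with $g$, this is a frame of order $m+1$.
\end{proof}

Let $\pi(g)$ denote this part; the map $\pi$ commutes with the action of $\Omega$. For parts $P$ and $P'$, let $f(P,P')$ be the mass of $\{g\in P:\pi(g)=P'\}$. Then $f(P,P)=0$ and $\sum_{P'}f(P,P')=1$. Since $\Omega$ acts transitively on itself, the ordered pairs $(P,P')$ with $f(P,P')>0$ form a single orbit. So there is a positive integer $q$ such that all nonzero values of $f$ equal $1/q$.

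Let $P\ne P'$. If $g\in P$ and $h\in P'$, then $h\in X(g)$ whenever $\pi(g)=P'$ or $\pi(h)=P$. This accounts for a proportion $f(P,P')+f(P',P)-f(P,P')f(P',P)$ of $P\times P'$. Summing over $P$ and $P'$ and dividing by $m$, we get
\[ \xi\ge2-\frac1m\sum_{P,P'}f(P,P')f(P',P)\ge2-\frac1q. \]
As $\xi<\tfrac32$, it follows that $q=1$ and that $f(P,P')=f(P',P)=1$ for some $P$ and $P'$. The orbit on which $f$ is nonzero is therefore symmetric, and it pairs each part with exactly one other part. This is impossible, since $m$ is odd.
\end{proof}

\begin{lemma}\label{evenparts}
If $J$ is tight, $m\ge4$, and $J$ has no frame of order $m+2$, then $m\nu\ge\tfrac32$.
\end{lemma}
\begin{proof}
Suppose that $m\nu<\tfrac32$. For each part $P$ not containing $g$, let $\rho(g,P)$ be the mass of $R(g)\cap(P\times\{0,1\})$. The part containing $g$ contributes mass $1$ to $R(g)$, so (\ref{removed}) gives
\begin{equation}\label{rhosum}
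\sum_P\rho(g,P)\le m(2\nu-z)-1<1-\zeta.
\end{equation}
Choose a part $P_0$ that maximises $\rho(1,P_0)$, where $1$ is the identity of $\Omega$. Let $\beta$ be this maximum, and let $\pi(g)=gP_0$. Then $\rho(g,P)\le\beta$ for all $P$, and (\ref{rhosum}) shows that $\rho(g,P)<1-\beta$ for all $P\ne\pi(g)$.

Fix $g\in\Omega$.

\begin{claim}
There exists $h\in\Omega$ with $e(g,h)=4$ and $\pi(h)\ne\pi(g)$.
\end{claim}
\begin{proof}[Proof of claim]
The part containing $g$ has mass $1$. By (\ref{rhosum}), the elements $h$ outside that part for which $[h]$ meets $R(g)$ have mass less than $2$. The $m$ fibres of $\pi$ have equal size, so the elements with $\pi(h)=\pi(g)$ have mass $1$. Since $\|\Omega\|=m\ge4$, some $h$ lies in none of these three sets.
\end{proof}

Let $P$ be one of the $m-2$ parts that contain neither $g$ nor $h$, and let $T_P$ be the set of all $x\in P$ for which $[x]$ has a vertex outside $R(g)\cup R(h)$. As $P$ differs from at least one of $\pi(g)$ and $\pi(h)$,
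\[ 1-\|T_P\|\le\rho(g,P)+\rho(h,P)<\beta+(1-\beta)=1, \]
so $T_P$ is nonempty. By (\ref{rhosum}) we also have $\sum_P(1-\|T_P\|)<2-2\zeta$. Lemma~\ref{transversal} now gives a clique with one vertex in each $T_P$. Together with $g$ and $h$, it forms a frame of order $4+(m-2)=m+2$, a contradiction.
\end{proof}

Our last theorem combines these two lemmas with the greedy bound.

\begin{theorem}\label{evencase}
Let $k\ge2$, and let $J$ be a paired graph with no frame of order $2k+2$. Then
\[ \nu\ge\min\left\{\frac3{4k},\ \frac7{4(2k+1)},\ \frac{32k+5}{20k(2k+1)}\right\}. \]
\end{theorem}
\begin{proof}
By Lemma~\ref{greedy} with $w=2k+1$, we have $m\le2k+1$, and we may assume that
\begin{equation}\label{evengreedy}
\nu\ge\frac1{2k}+\frac{2kmz-1}{4km}.
\end{equation}
If $m\le2k-1$, then (\ref{evengreedy}) and $mz\ge1$ give $\nu\ge\tfrac3{4k}$. If $J$ is not tight, then (\ref{evengreedy}) gives
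\[ \nu\ge\frac1{2k}+\frac{\tfrac{12}5k-1}{4k(2k+1)}=\frac{32k+5}{20k(2k+1)}. \]
This leaves the cases in which $J$ is tight and $m\in\{2k,2k+1\}$. If $m=2k$ then $\nu\ge\tfrac3{4k}$ by Lemma~\ref{evenparts}, and if $m=2k+1$ then $\nu\ge\tfrac7{4(2k+1)}$ by Lemma~\ref{oddparts}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{upper} and~\ref{remaining}]
By Lemma~\ref{reduction}, any upper bound on the density of paired graphs with no frame of order $t$ is an upper bound on $\theta_t$. Theorems~\ref{oddcase} and~\ref{fourcase} deal with odd $t$ and with $t=4$, so let $t=2k+2$ with $k\ge2$. If $k\ge5$, then the minimum in Theorem~\ref{evencase} is $\tfrac3{4k}=1-d_t$, which completes the proof of Theorem~\ref{upper}. For $k=2,3,4$ the minimum is $\tfrac{69}{200}$, $\tfrac{101}{420}$ and $\tfrac{133}{720}$ respectively. These values give the upper bounds in Theorem~\ref{remaining}, and the lower bounds come from Theorem~\ref{lower}.
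\end{proof}

\end{document}
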